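\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\dist}{\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\F}{\mathbb F}
\newcommand{\bK}{\mathbf K}
\newcommand{\ov}{\overline}

\title{The commuting graph of a finite group with arbitrary centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every connected component of the commuting graph of a finite group $G$ is shown to have diameter bounded in terms of $|Z(G)|$, and bounded by an absolute constant if $Z(G)\cap G'$ is generated by two elements. When the graph is connected, its diameter is $O(|Z(G)|\log(2|Z(G)|))$ and also $O(\sqrt{|G|})$. A family of $2$-groups shows that neither exponent can be lowered.
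\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Its \emph{commuting graph} $\Gamma(G)$ has vertex set $G\setminus Z(G)$, with an edge between each pair of distinct commuting elements. We prove that the centre is the only obstruction to this graph having small diameter, and we measure how large an obstruction it is.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Suppose that $G$ is a finite group, that $\Psi$ is a connected component of $\Gamma(G)$ of diameter greater than $c$, and that $H=\langle\Psi\rangle$. Then there is a prime $p$ such that $F^*(H)=Z(G)O_p(H)$ and the $p$-rank $k$ of $Z(G)\cap G'$ is at least $3$. Moreover,
\begin{enumerate}
\item[(i)] the diameter of $\Psi$ is bounded above by a function of $p^k$; and
\item[(ii)] if $\Gamma(G)$ is connected, then its diameter is at most $\min\{10kp^k,\ 9\sqrt{|G|}\}$.
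\end{enumerate}
\end{theorem}

\begin{theorem}\label{growth}
As $n\to\infty$, the largest diameter of a connected commuting graph is
\begin{enumerate}
\item[(i)] $n^{1/2+o(1)}$ among the groups of order at most $n$; and
\item[(ii)] $n^{1+o(1)}$ among the finite groups whose centre has order at most $n$.
\end{enumerate}
In both cases this rate of growth is attained by $2$-groups of class $2$.
\end{theorem}

By Theorem~\ref{main}, the diameter of a component is always bounded in terms of $|Z(G)\cap G'|$. The bound is absolute whenever $Z(G)\cap G'$ can be generated by two elements, which covers all quasisimple groups and all groups with a faithful irreducible representation. For connected graphs it is also absolute as soon as $G$ has a quasisimple subnormal subgroup, or $F(G)$ has two non-central Sylow subgroups.

Iranmanesh and Jafarzadeh \cite{IJ} conjectured that the diameters of all connected commuting graphs of finite groups have a common upper bound. Segev and Seitz \cite{SS} had found such a bound for classical simple groups over fields with more than $5$ elements, and further cases were treated by Giudici and Pope \cite{GPo}. Parker \cite{P} obtained the sharp bound $8$ for soluble groups with trivial centre. Morgan and Parker \cite{MP} then proved that all components have diameter at most $10$ whenever $Z(G)=1$, and Beike et al.\ \cite{B} showed that it is enough to assume $Z(G)\cap G'=1$. Lewis and McCulloch \cite{LM} give bounds for $p$-groups in which the centre, or the centralizer of the last non-trivial term of the lower central series, has small index.

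The conjecture itself is false. Following a probabilistic proposal of Hegarty and Zhelezov \cite{HZ}, Giudici and Parker \cite{GP} constructed $2$-groups whose connected commuting graphs have arbitrarily large diameter, and Cutolo \cite{C} determined the diameters produced by their construction. These are logarithmic in the order of the group, and we know of no earlier examples with faster growth. Theorem~\ref{main} is a corrected form of the conjecture which holds for all finite groups, and Theorem~\ref{growth} gives the true exponent of growth.

Section~2 contains preliminary material. In Section~3 we treat the case in which $G/Z(G)$ has an abelian minimal normal subgroup. As in \cite{P}, we measure distances to that subgroup. The new difficulty is that commuting $p$-elements of $G/Z(G)$ need not commute in $G$, and it is met by counting conjugacy classes in a Sylow subgroup. Section~4 deals with quasisimple subnormal subgroups and completes the proof of Theorem~\ref{main}. There we follow \cite{SS,MP} in measuring distances to unipotent elements, and the classification of the finite simple groups is needed. The examples are built in Section~5. We have not tried to optimize $c$ or the function in Theorem~\ref{main}~(i). The proof gives $c=12$ when $\Gamma(G)$ is connected and $G/Z(G)$ is not almost simple, and so in particular for soluble groups with connected commuting graph.

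Throughout, $Z=Z(G)$, $\Gamma=\Gamma(G)$, and bars denote images in $\ov G=G/Z$. For vertices $x$ and $y$, the notation $x\sim y$ means that they commute, equality being allowed, and $\dist(x,y)$ is their distance in $\Gamma$, which may be infinite. Distances to sets of vertices, and diameters of such sets, are also measured in $\Gamma$. A vertex $x$ is \emph{prime} if $\ov x$ has prime order, a \emph{$p$-vertex} if $\ov x$ is a $p$-element, and a \emph{$p'$-vertex} if $\ov x$ is a $p'$-element. We put
$$X(x)=C_G(x)/Z.$$
Other notation follows \cite{Gor,GLS}.

\section{Preliminary results}

We begin with three observations about an arbitrary finite group $G$. The first is often used without comment.

\begin{lemma}\label{basic}
Let $x$ and $y$ be vertices of $\Gamma$.
\begin{enumerate}
\item[(i)] The map $\ov g\mapsto[g,x]$ is a homomorphism from $C_{\ov G}(\ov x)$ to $Z\cap G'$. Its kernel is $X(x)$, and the exponent of its image divides the order of $\ov x$.
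\item[(ii)] If $\langle\ov x,\ov y\rangle$ is cyclic, then $x\sim y$. This applies when $\ov x$ and $\ov y$ commute and have coprime orders.
\item[(iii)] Some power of $x$ is a prime vertex. If $\dist(x,y)$ is finite, then $x$ and $y$ are joined by a geodesic whose inner vertices are prime.
\end{enumerate}
\end{lemma}

\begin{proof}
If $[g,x]$ and $[h,x]$ are central, then $[gh,x]=[g,x][h,x]$ and $[g,x]^n=[g,x^n]$. This gives (i), and (ii) is clear. For (iii), replace the inner vertices of a geodesic by suitable powers.
\end{proof}

The next argument comes from the proof of \cite[Lemma 5.2]{MP}.

\begin{lemma}\label{frob}
Suppose that $x_0\sim x_1\sim x_2\sim x_3$ is a geodesic in which $x_1$ and $x_3$ are prime. Then $X(x_1)$ and $X(x_2)$ are not both Frobenius complements.
\end{lemma}

\begin{proof}
In a Frobenius complement every abelian subgroup is cyclic. If its order is odd, then any two elements of prime order commute, and if its order is even, then it has just one involution (see \cite[V.8.15--V.8.18]{Hu}). Assume that the lemma is false. If $|X(x_2)|$ is odd, then $\langle\ov x_1,\ov x_3\rangle$ is cyclic and $x_1\sim x_3$, which is impossible. So $X(x_2)$ has a central involution $\ov t$, and Lemma~\ref{basic}~(ii) gives $x_1\sim t\sim x_3$. Now $\ov t$ is also the central involution of $X(x_1)$. Hence $x_0\sim t\sim x_3$, a contradiction.
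\end{proof}

\begin{lemma}\label{sqrt}
If $\Omega$ is a normal subset of $G$ consisting of vertices and $D=\dist(x,\Omega)$ is finite, then $D\le3\sqrt{2|G|}$.
\end{lemma}

\begin{proof}
For $1\le i\le D$, take a vertex $y$ with $\dist(y,\Omega)=i$. The vertices at distance $i-1$, $i$ or $i+1$ from $\Omega$ include $y^G$ and $C_G(y)\setminus Z$. The product of the sizes of these two sets is at least $|G|/2$, so one of them has size at least $\sqrt{|G|/2}$. Taking $i=1,4,7,\dots$ produces at least $D/3$ disjoint subsets of $G$ of this size.
\end{proof}

The remaining results of this section concern simple groups and are used only in Section~4. We write a simple group of Lie type in characteristic $r$ as $S=O^{r'}(\bK^\sigma)$, where $\bK$ is a simple algebraic group of adjoint type and $\sigma$ is a Steinberg endomorphism. Thus $\bK^\sigma$ is the group of inner-diagonal automorphisms of $S$. The Tits group is treated with the sporadic groups. Call $\alpha\in\Aut(S)$ \emph{singular} if $r$ divides $|C_S(\alpha)|$. As usual, the sign $\epsilon=\pm1$ distinguishes linear from unitary groups.

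\begin{lemma}\label{nondiag}
If $\alpha\in\Aut(S)\setminus\bK^\sigma$ has prime order, then $|C_S(\alpha)|$ is divisible by $r$ and by some other prime.
\end{lemma}

\begin{proof}
The element $\alpha$ is a field, graph-field or graph automorphism, and in every case $C_S(\alpha)$ has a section which is a (possibly soluble) group of Lie type in characteristic $r$. For the first two types this is \cite[Proposition 4.9.1]{GLS}. For graph automorphisms of order different from $r$ see \cite[Tables 4.5.1 and 4.7.3A]{GLS}, and for those of order $r$ see \cite[Proposition 4.9.2]{GLS} and \cite[Sections 8 and 19]{AS}.
\end{proof}

\begin{lemma}\label{regular}
Suppose that $\alpha\in\Aut(S)$ has prime order $p$ and is not singular. Then $\alpha$ is a semisimple element of $\bK^\sigma$, and $T(\alpha)=C_\bK(\alpha)^\circ$ is a maximal torus which contains $\alpha$ and meets $S$ non-trivially. Furthermore,
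\begin{enumerate}
\item[(i)] $C_\bK(\alpha)/T(\alpha)$ is a $p$-group, which is trivial unless $\bK$ has type $\mathrm A_{p-1}$; and
\item[(ii)] if $\alpha\notin S$, then $T(\alpha)\cap S$ is a non-trivial $p'$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism of order $r$ normalizes a Sylow $r$-subgroup of $S$ and so is singular. Hence $p\ne r$, and $\alpha\in\bK^\sigma$ by Lemma~\ref{nondiag}. The $\sigma$-stable reductive group $T(\alpha)$ has no $\sigma$-fixed element of order $r$, so it is a torus, necessarily maximal and containing $\alpha$.

Suppose that $p$ divides the order of the fundamental group of the root system. Every root takes a primitive $p$th root of unity as its value on $\alpha$. In type $\mathrm A_{n-1}$ this forces $n\le p$, and as $p$ divides $n$ we get $n=p$. In any other type, either $p=2$ and there are roots $a$, $b$, $a+b$, or $p=3$ and the system is $\mathrm E_6$, which contains $\mathrm A_3$. Both are impossible. Since $C_\bK(\alpha)/T(\alpha)$ is a $p$-group which embeds in the fundamental group \cite[Proposition 14.20]{MT}, this proves (i).

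It remains to prove (ii). If $\alpha\notin S$, then $p$ divides $|\bK^\sigma/S|$, which divides the order of the fundamental group. So $S=\PSL_p^\epsilon(q)$, where $p$ divides $q-\epsilon$, and $|\bK^\sigma/S|=p$. We claim that $T(\alpha)^\sigma$ is cyclic of order greater than $p$. This is clear for $p=2$. For odd $p$, represent $\alpha$ by $g\in\GL_p^\epsilon(q)$. The eigenvalues of $g$ are the $p$ distinct $p$th roots of a scalar, and $\nu\mapsto\nu^{\epsilon q}$ permutes them by multiplication by a $p$th root of unity. If this permutation is trivial, then $\det g=\nu^p$ with $\nu^{q-\epsilon}=1$, whence $\alpha\in S$. So it is a $p$-cycle, and $T(\alpha)^\sigma$ is cyclic of order $(q^p-\epsilon)/(q-\epsilon)$. This exceeds $p$ because $S\ne\PSU_3(2)$, and the claim holds. Now $T(\alpha)\cap S$ has index $p$ in this cyclic group and does not contain its subgroup $\langle\alpha\rangle$ of order $p$. Thus (ii) holds.
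\end{proof}

\begin{lemma}\label{outer}
If $S$ is a non-abelian simple group and $\alpha\in\Aut(S)\setminus S$ has prime order $p$, then $C_S(\alpha)$ is not a $p$-group.
\end{lemma}

\begin{proof}
Suppose that $S$ has Lie type. Lemma~\ref{nondiag} deals with $\alpha\notin\bK^\sigma$. Otherwise $p\ne r$, and either $\alpha$ is singular or Lemma~\ref{regular}~(ii) applies. If $S=\Alt(n)$ with $n\ge7$, then $\alpha$ is an involution with at least three fixed points or at least three transpositions, and so it centralizes an element of order $3$. For the sporadic groups the statement can be read from \cite[Table 5.3]{GLS}, and the Tits group has no outer automorphism of prime order.
\end{proof}

\section{Abelian minimal normal subgroups}

In this section $\Psi$ is a connected component of $\Gamma$ which generates $G$. We assume that $V=A/Z$ is a minimal normal subgroup of $\ov G$ which is an elementary abelian $p$-group, and we let $k$ be the $p$-rank of $Z\cap G'$.

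A normal subset $\Omega$ of $G$ contained in $A\setminus Z$ will be called an \emph{anchor} provided
\begin{enumerate}
\item[(A1)] $\Omega$ contains every $a\in A\setminus Z$ for which $\ov a$ is centralized by a Sylow $p$-subgroup of $\ov G$; and
\item[(A2)] every $p'$-vertex $x$ with $C_V(x)\ne1$ is adjacent to a member of $\Omega$.
\end{enumerate}
By Lemma~\ref{basic}~(ii), $A\setminus Z$ is an anchor. It need not be a clique, and we shall eventually look for an anchor of small diameter.

\begin{lemma}\label{lift}
If $x\sim y$ and $C_V(x)=1$, then $y$ centralizes the preimage of $C_V(y)$.
\end{lemma}

\begin{proof}
The homomorphism $\ov a\mapsto[a,y]$ from $C_V(y)$ to $Z$ takes the same value on $\ov a$ and $\ov a^x$. So its kernel contains $[C_V(y),x]$, which is all of $C_V(y)$ because $C_V(x)=1$.
\end{proof}

\begin{lemma}\label{types}
Suppose that $\Omega$ is an anchor and $\dist(x,\Omega)\ge3$. Then one of the following holds.
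\begin{enumerate}
\item[(i)] $X(x)$ is a Frobenius complement of order coprime to $p$.
\item[(ii)] $X(x)$ is an elementary abelian $p$-group of order at most $p^k$, and no two of its elements are conjugate in a Sylow $p$-subgroup of $\ov G$ containing it.
\end{enumerate}
\end{lemma}

\begin{proof}
No vertex in $C_G(x)$ commutes with a member of $\Omega$. By (A2), every $p'$-vertex $w$ in $C_G(x)$ therefore has $C_V(w)=1$. If such a $w$ commuted with a $p$-vertex $y\in C_G(x)$, then $y$ would commute with a member of $\Omega$ by (A1) and Lemma~\ref{lift}. So this does not happen. Since $x$ is central in $C_G(x)$, it follows that $X(x)$ is a $p$-group if $p$ divides the order of $\ov x$, and is a $p'$-group otherwise. In the second case it acts fixed-point-freely on $V$, and (i) holds.

In the first case, let $\ov P$ be a Sylow $p$-subgroup of $\ov G$ containing $X(x)$, and use (A1) to choose $a\in\Omega$ with $\ov a\in Z(\ov P)$. The map $\ov g\mapsto[g,a]$ is a homomorphism from $\ov P$ to an elementary abelian $p$-subgroup of $Z\cap G'$. It is injective on $X(x)$, since $\dist(x,a)\ge3$. This yields (ii).
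\end{proof}

\begin{lemma}\label{far}
Suppose that $\Omega$ is an anchor, that $\dist(x,\Omega)\ge5$, and that some vertex has distance exactly $4$ from $x$. Then $x$ is a $p$-vertex, $k\ge3$, and $x$ is adjacent to a $p$-vertex $y$ for which $X(y)$ is not cyclic.
\end{lemma}

\begin{proof}
Take a geodesic $x=x_0\sim x_1\sim\dots\sim x_4$ with prime inner vertices. Lemma~\ref{types} applies to both $x_1$ and $x_2$, and the same alternative holds for each because $\ov x_2\in X(x_1)$. Lemma~\ref{frob} excludes alternative (i). So $X(x_1)$ is an elementary abelian $p$-group containing $\ov x$. As $x_0$ and $x_2$ do not commute, $C_G(x_1)$ is non-abelian, and so $X(x_1)/\langle\ov x_1\rangle$ is not cyclic. Hence $p^3\le|X(x_1)|\le p^k$, and we may take $y=x_1$.
\end{proof}

\begin{lemma}\label{twoprimes}
If $F(G)$ has two non-central Sylow subgroups, then $\diam\Psi\le10$.
\end{lemma}

\begin{proof}
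There are minimal normal subgroups $A_1/Z$ and $A_2/Z$ of $\ov G$ which are elementary abelian for different primes $p_1$ and $p_2$. Then $[A_1,A_2]=1$, so $\Omega=(A_1\cup A_2)\setminus Z$ has diameter at most $2$. No vertex is both a $p_1$-vertex and a $p_2$-vertex. So Lemma~\ref{far}, applied to the two anchors $A_i\setminus Z$, shows that $\dist(x,\Omega)\le4$ whenever some vertex has distance $4$ from $x$. Thus, if $\diam\Psi\ge4$, then $\Omega\subseteq\Psi$ and every member of $\Psi$ is within distance $4$ of $\Omega$.
\end{proof}

\begin{lemma}\label{anchor}
One of the following holds.
\begin{enumerate}
\item[(i)] There is an anchor of diameter at most $4$.
\item[(ii)] $\Gamma$ is disconnected and $\diam\Psi\le3$.
\item[(iii)] $\Gamma$ is disconnected, $p=2$ and $|\ov G|\le2^{2k^2+3k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A\setminus Z$ has diameter greater than $2$. In particular, $C_G(A)=Z$ and $A'$ is a non-trivial elementary abelian $p$-subgroup of $Z\cap G'$. Regard $V$ as an irreducible $\GF(p)G$-module. Composing the commutator map $V\times V\to A'$ with the linear functionals on $A'$ gives $G$-invariant alternating forms on $V$. Fix a non-zero one, $b$, which is then non-degenerate.

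Every invariant form is $(u,v)\mapsto b(\mu u,v)$ for some $\mu$ in the field $\mathrm{End}_G(V)$, and if the form is alternating, then $\mu$ is self-adjoint with respect to $b$. The self-adjoint elements form a subfield $\F$, of order $q$ say. Define a non-degenerate $G$-invariant $\F$-bilinear form $B$ on $V$ by
$$\mathrm{Tr}_{\F/\GF(p)}(\mu B(u,v))=b(\mu u,v)\qquad\text{for all }\mu\in\F.$$
This form is alternating. Indeed $b(\mu v,v)=b(v,\mu v)=-b(\mu v,v)$, which suffices for odd $p$, while for $p=2$ we can write $\mu=\nu^2$ and obtain $b(\mu v,v)=b(\nu v,\nu v)=0$. By construction there is an additive map $\psi:\F\to A'$ with
$$[u,v]=\psi(B(\ov u,\ov v))\qquad\text{for all }u,v\in A.$$
If $\dim_\F V>2$, then any two vectors are orthogonal to a common non-zero vector. If $\psi$ is not injective, then for all $u,v\in A\setminus Z$ some non-zero $\F$-multiple of $\ov v$ has its preimages in $C_G(u)\cap C_G(v)$. Either would give $\diam(A\setminus Z)\le2$. Therefore $\dim_\F V=2$ and $q\le p^k$.

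Put $Q=C_G(V)$. Then $G/Q\le\SL_2(q)$, and $G/Q$ is not a $p$-group because $V$ is irreducible and $|V|>p$. Since $C_G(A)=Z$, commutation embeds $\ov Q$ in the $G$-module $\Hom(V,Z\cap G')$, which is a direct sum of copies of the dual of $V$. In particular $\ov Q$ is a $p$-group. So a $p'$-vertex $x$ induces a non-trivial semisimple element of $\SL_2(q)$, and hence
\begin{equation}\label{fpf}
C_V(x)=1\quad\text{and}\quad C_{\ov Q}(\ov x)=1.
\end{equation}
Thus (A2) is vacuous, and the elements $a$ described in (A1) form an anchor $\Omega$.

Suppose that $p$ is odd and $2p$ divides $|G/Q|$. Then there is an involution $\ov t$ inducing $-1$ on $V$, and $\ov G=\ov QC_{\ov G}(\ov t)$ by the Frattini Argument. Let $a\in\Omega$, and let $\ov P$ be a Sylow $p$-subgroup of $\ov G$ centralizing $\ov a$. Since $\ov P>\ov Q$, there is a non-trivial $\ov y\in C_{\ov P}(\ov t)$. Lemmas~\ref{basic}~(ii) and \ref{lift} give $a\sim y\sim t$. Hence $\diam\Omega\le4$ and (i) holds.

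Now suppose that $p=2$ or that $2p$ does not divide $|G/Q|$. The only non-trivial semisimple element of $\SL_2(q)$ which commutes with a non-trivial unipotent element is $-1$, for odd $p$. Together with \eqref{fpf}, this shows that no $p'$-vertex commutes with a $p$-vertex. Hence every vertex is of one of these two kinds, $\Gamma$ is disconnected, and $\Psi$ contains vertices of only one kind. If they are $p'$-vertices, then $X(x)$ is a Frobenius complement for each $x\in\Psi$ by \eqref{fpf}, and Lemma~\ref{frob} gives (ii). If they are $p$-vertices, then $G/Q$ is generated by unipotent elements and is not a $p$-group. For odd $p$, Dickson's Theorem \cite[Theorem 2.8.4]{Gor} would make $|G/Q|$ divisible by $2p$. So $p=2$, and
$$|\ov G|\le|\SL_2(q)|\,|\Hom(V,Z\cap G')|\le2^{3k}\cdot2^{2k^2}.$$
This is (iii).
\end{proof}

We come to the counting argument. Its point is that each stretch of $2k+1$ steps away from an anchor uses up a definite proportion of a Sylow $p$-subgroup.

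\begin{lemma}\label{count}
Suppose that $\Omega$ is an anchor and that some vertex has finite distance $D\ge5$ from $\Omega$. Then $k\ge3$ and $D\le2(2k+1)p^k+1$.
\end{lemma}

\begin{proof}
For $3\le i\le D$, let $\Lambda_i$ be the set of $p$-vertices at distance $i$ from $\Omega$. It is a normal subset of $G$ and a union of cosets of $Z$. By Lemma~\ref{far}, $k\ge3$ and $\Lambda_D$ is not empty. By Lemma~\ref{types}, every neighbour of a member of $\Lambda_i$ is a $p$-vertex, and so none of the $\Lambda_i$ is empty. Set
$$c_i=\max\{|X(x)|\mid x\in\Lambda_i\}\in\{p,p^2,\dots,p^k\},$$
and fix a Sylow $p$-subgroup $\ov P$ of $\ov G$.

Consider an interval $J$ of $2k+1$ consecutive integers between $3$ and $D$. Start at its midpoint and, for as long as possible, move to an adjacent index at which $c_i$ is larger. At most $k-1$ moves are made. So we reach an index $i$ with $i\pm1\in J$ and $c_i\ge c_{i\pm1}$. Choose $x\in\Lambda_i$ with $|X(x)|=c_i$ and, after conjugating, with $X(x)\le\ov P$. Each vertex $y\in C_G(x)$ lies in $\Lambda_{i-1}\cup\Lambda_i\cup\Lambda_{i+1}$, and $\ov y$ has order $p$. Hence Lemma~\ref{basic}~(i) gives
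$$|C_{\ov P}(\ov y)|\le p^k|X(y)|\le p^kc_i.$$
By Lemma~\ref{types}~(ii), the $c_i-1$ non-trivial elements of $X(x)$ belong to different classes of $\ov P$. Therefore at least
$$(c_i-1)\frac{|\ov P|}{p^kc_i}\ge\frac{|\ov P|}{2p^k}$$
non-trivial elements of $\ov P$ are images of members of $\bigcup_{h\in J}\Lambda_h$. Disjoint intervals account for disjoint sets of elements, so there are fewer than $2p^k$ pairwise disjoint intervals $J$. Thus $D-2<2p^k(2k+1)$.
\end{proof}

The last lemma of this section is needed only when $\Gamma$ is disconnected.

\begin{lemma}\label{bounded}
Suppose that $F^*(G)=ZO_p(G)$, that $\Omega$ is an anchor, and that $y$ is a $p$-vertex with $\dist(y,\Omega)=\infty$ and $X(y)$ not cyclic. Then $|\ov G|$ is bounded above by a function of $p^k$.
\end{lemma}

\begin{proof}
Let $E\le X(y)$ be elementary abelian of order $p^2$. By Lemmas~\ref{basic}~(i) and \ref{types}, $|C_{\ov G}(e)|\le p^{2k}$ for every $e\in E^\#$. Put $R=F(G)/Z=O_p(\ov G)$, and let $B$ be a maximal abelian normal subgroup of the $p$-group $RE$. On $B_0=\{b\in B\mid b^p=1\}$, an element of $E^\#$ has at most $2k$ Jordan blocks, each of size at most $p$. So $|B_0|\le p^{2kp}$. In the integral group ring of $E$ we have
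$$p=\sum_{E_0}\sum_{e\in E_0}e-\sum_{e\in E}e,$$
where $E_0$ runs over the $p+1$ subgroups of order $p$. Hence $B^p\le\prod_{E_0}C_B(E_0)$ and $|B^p|\le p^{2k(p+1)}$. This bounds $|B|=|B_0||B^p|$, and it also bounds $|R|$, because $B$ is self-centralizing in $RE$.

A $p'$-vertex whose image centralizes $R$ would centralize $F^*(G)$ and so lie in $F^*(G)$, which is impossible. Hence $C_{\ov G}(R)$ is a normal $p$-subgroup of $\ov G$, and $|\ov G|\le|R||\Aut(R)|$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first dispose of the groups with $E(G)\ne1$.

\begin{lemma}\label{layer}
If $E(G)\ne1$ and $\ov G$ is not almost simple, then $\Gamma$ is connected of diameter at most $8$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the sets $L\setminus Z(L)$, where $L$ runs over the quasisimple subnormal subgroups of $G$. Distinct such subgroups commute. Also $C_G(L)\ne Z$, as otherwise $\ov G$ would be almost simple. Therefore $\diam\Omega\le2$, and it suffices to show that $\dist(x,\Omega)\le2$ when $\ov x$ has prime order $p$.

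Fix $L$. If $x$ does not normalize $L$, then for $l\in L\setminus Z(L)$ we have
$$x\sim l\,l^x\cdots l^{x^{p-1}}\sim l.$$
If $x$ induces an inner automorphism of $L$, then it centralizes a member of $L\setminus Z(L)$. Otherwise $x$ induces an outer automorphism of order $p$ on $L/Z(L)$, and by Lemma~\ref{outer} it fixes an element of $L/Z(L)$ of prime order $s\ne p$. The preimage in $L$ of the subgroup generated by this element is abelian. Coprime action on its Sylow $s$-subgroup shows that $x$ centralizes a member of $L\setminus Z(L)$.
\end{proof}

\begin{lemma}\label{almost}
Suppose that $\ov G$ is almost simple with socle $S$. With finitely many exceptions for $S$, every connected component of $\Gamma$ has diameter at most $18$.
\end{lemma}

\begin{proof}
If $Z\cap G'=1$, then every component has diameter at most $10$ by \cite{MP} and \cite[Main Theorem]{B}. So assume that $Z\cap G'\ne1$. Let $L=E(G)$, so that $\ov L=S$ and $Z(L)=L\cap Z$. Note that if $\ov G/S$ is cyclic, then $G'=L$ and hence $Z(L)=Z\cap G'\ne1$. We exclude the sporadic groups, the Tits group, the groups $\Alt(n)$ with $n\le8$, and the finitely many groups of Lie type with an exceptional Schur multiplier \cite[Theorem 6.1.4]{GLS}.

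Suppose that $S=\Alt(n)$. Then $|Z\cap G'|=2$, so by Lemma~\ref{basic}~(i) two vertices commute if their images commute and one of these images has odd order. The set $\Omega$ of vertices which map to $3$-cycles has diameter at most $2$. Let $\ov x$ have prime order $p$. If $\ov x$ fixes at least three points, then $\dist(x,\Omega)\le1$. Assume that it does not. If $p=2$, then $\ov x$ commutes with a product of two disjoint $3$-cycles. If $p$ is odd and $\ov x$ has at least two $p$-cycles, then it commutes with a $p$-cycle which fixes at least three points. If $\ov x$ is a $p$-cycle, then either it commutes with a transposition in $\ov G$, or $C_{\ov G}(\ov x)=\langle\ov x\rangle$ and the component of $x$ is a clique. So, this last case apart, $\dist(x,\Omega)\le2$. Every component therefore has diameter at most $8$.

From now on $S$ has Lie type in characteristic $r$, and we use the notation of Section~2. Now $|Z(L)|$ is coprime to $r$, and $L$ is a quotient of the group of $\sigma$-fixed points of the simply connected cover of $\bK$. The groups $\PSL_2(2^a)$, ${}^2\mathrm B_2(2^a)$ and ${}^2\mathrm G_2(3^a)$ do not arise, since they have cyclic outer automorphism group and trivial multiplier.

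Consider first the case in which $S=\PSL_2(q)$, with $q$ odd, and $\ov G$ contains no field automorphism of prime order. Then $\ov G/S$ is cyclic, so $L=\SL_2(q)$, and all prime vertices have their images in $\PGL_2(q)$. Two commuting prime vertices cannot generate a four-group in $\ov G$. For that four-group would contain an involution of $S$, and the other two involutions would invert its preimages in $L$, which have order $4$. Hence they generate a cyclic group or an $r$-group in $\ov G$. Now $\PGL_2(q)$ is partitioned by its maximal tori, which are cyclic, and its Sylow $r$-subgroups. So the images of the prime vertices of a component all lie in one member of this partition, and these vertices commute pairwise. Every component then has diameter at most $3$. We may therefore assume that, if $S=\PSL_2(q)$, then $\ov G$ contains a field automorphism $\phi$ of prime order. In this case $C_L(\phi)$ contains the image of a subgroup $\SL_2(q_0)$ defined over a subfield.

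Let $\Omega$ be the set of non-trivial $r$-elements of $L$. Each $r$-element of $S$ has a unique preimage in $L$ which is an $r$-element. Thus $\dist(x,\Omega)\le1$ whenever $\ov x$ is singular.

\smallskip
\noindent(1) \emph{We have $\diam\Omega\le6$.}
\smallskip

The non-trivial elements of a Sylow $r$-subgroup of $L$ are all joined through its centre. If $S$ has twisted rank at least $2$, then for any two Sylow $r$-subgroups there is a third which meets both non-trivially. Indeed, two such subgroups meet trivially only if the corresponding chambers of the building are opposite, and then a chamber adjacent to one of them will do. This gives (1). In rank $1$, the group $L$ is $2$-transitive on its Sylow $r$-subgroups. So it is enough to find a vertex which centralizes non-trivial elements of two different Sylow $r$-subgroups. For $\PSL_2(q)$ take a preimage of $\phi$. For $\PSU_3(q)$ take the image of $\mathrm{diag}(\mu,\mu,\mu^{-2})$, where $\mu$ has order $q+1$; it centralizes $\mathrm{SU}_2(q)$.

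\smallskip
\noindent(2) \emph{If $x\sim y$ are prime vertices and $\dist(x,\Omega)\ge4$, then $T(\ov x)=T(\ov y)$.}
\smallskip

Neither $\ov x$ nor $\ov y$ is singular, so Lemma~\ref{regular} applies to both. If $\ov y\in T(\ov x)$, then the two maximal tori coincide. Assume that $\ov y\notin T(\ov x)$. By Lemma~\ref{regular}~(i), $\ov x$ and $\ov y$ have the same order $p$, and $S=\PSL_p^\epsilon(q)$. Their representatives in $\GL_p^\epsilon(q)$ have as commutator a scalar of order $p$, so $p$ divides $q-\epsilon$. Since $\langle\ov x,\ov y\rangle$ has order $p^2$ and $|\bK^\sigma/S|=p$, there is $w\in L\cap\langle x,y\rangle Z$ such that $\ov w$ has order $p$. As $x\sim w$, we have $\dist(w,\Omega)\ge3$. In particular, $\ov w$ is not singular.

If $p=2$, then all involutions of $S$ are conjugate, and so $w$ is centralized by a conjugate of $\phi$. This gives $\dist(w,\Omega)\le2$, a contradiction. If $p$ is odd, then a preimage $g$ of $w$ in $\SL_p^\epsilon(q)$ has as its eigenvalues the $p$ distinct $p$th roots of a scalar, and this scalar is $\det g=1$. So $g$ is diagonal in a suitable basis, orthonormal in the unitary case. It commutes with $h=\mathrm{diag}(\mu,\mu,\mu^{-2},1,\dots,1)$, where $\mu$ has order $q-\epsilon$. The matrix $h$ is not scalar, as $S$ is neither $\PSL_3(4)$ nor $\PSU_3(2)$, and it centralizes $\SL_2^\epsilon(q)$. Again $\dist(w,\Omega)\le2$. This contradiction proves (2).

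\smallskip
Finally, let $x_0\sim x_1\sim\dots\sim x_5$ be a geodesic with prime inner vertices, and suppose that $\dist(x_0,\Omega)\ge7$. By (2), the elements $\ov x_1,\dots,\ov x_4$ determine the same maximal torus $T$. By Lemma~\ref{regular}, there is $t\in L\setminus Z$ with $\ov t\in T$. The elements of $T$ centralize the maximal torus above $T$ in the simply connected group, and so $x_1\sim t\sim x_4$. This is impossible. Hence a component of diameter at least $5$ contains $\Omega$, and all its vertices are within distance $6$ of $\Omega$. By (1), its diameter is at most $18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
No component of $\Gamma(G)$ has diameter greater than $|\ov G|$. Choose $c$ to be at least $2^{14}$, and at least $|\Aut(S)|$ for each of the exceptions $S$ in Lemma~\ref{almost}. Suppose that $\diam\Psi>c$, and let $H=\langle\Psi\rangle$. Since $\Psi$ is a union of cosets of $Z$, we have $Z\le Z(H)$. An element of $Z(H)\setminus Z$ would commute with every member of $\Psi$, so $Z(H)=Z$. Thus $\Psi$ is a component of $\Gamma(H)$, with the same diameter, and $Z(H)\cap H'\le Z\cap G'$. If $\Gamma(G)$ is connected, then $H=G$. We may therefore assume that $G=H$.

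Lemmas~\ref{layer} and \ref{almost} show that $E(G)=1$. Hence $F^*(G)=F(G)>Z$, and by Lemma~\ref{twoprimes} there is a prime $p$ with $F^*(G)=ZO_p(G)$. Choose a minimal normal subgroup $A/Z$ of $\ov G$ inside $F(G)/Z$, and apply Lemma~\ref{anchor}. Its case (ii) does not occur. In case (iii), $\Gamma$ is disconnected, $|\ov G|$ is bounded in terms of $p^k$, and $k\ge3$ because $|\ov G|>2^{14}$. So we may suppose that there is an anchor $\Omega$ of diameter at most $4$.

If $\Psi\cap\Omega$ is empty, then $\Gamma$ is disconnected. Applying Lemma~\ref{far} to an end of a geodesic of length $4$ in $\Psi$, and then Lemma~\ref{bounded}, we find that $k\ge3$ and that $|\ov G|$ is bounded in terms of $p^k$.

Otherwise $\Omega\subseteq\Psi$. Let $D$ be the largest distance from a member of $\Psi$ to $\Omega$. Then $12<\diam\Psi\le2D+4$, so $D\ge5$. By Lemma~\ref{count}, $k\ge3$ and
$$\diam\Psi\le4(2k+1)p^k+6\le10kp^k.$$
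Also $|Z|\ge8$ and $|\ov G|>12$, so $|G|>64$. Lemma~\ref{sqrt} now gives
$$\diam\Psi\le6\sqrt{2|G|}+4\le9\sqrt{|G|}.$$
This completes the proof.
\end{proof}

\section{Examples of large diameter}

The aim of this section is the following result, from which Theorem~\ref{growth} will follow.

\begin{prop}\label{examples}
There is an absolute constant $b$ with the following property. For each power $j\ge2$ of $2$ there is a number $a_j$ such that, for every sufficiently large power $q$ of $2$, there is a $2$-group $G$ of class $2$ for which $\Gamma(G)$ is connected,
$$\diam\Gamma(G)\ge q^{j-1}\qquad\text{and}\qquad\max\{|Z(G)|,\ |G/Z(G)|\}\le a_jq^{j+b}.$$
\end{prop}

As in \cite{GP}, the groups come from bilinear maps. Let $U$ and $W$ be finite vector spaces over $\GF(2)$, and let $\beta:U\times U\to W$ be bilinear and alternating. Write $\Gamma(\beta)$ for the graph on $U\setminus\{0\}$ in which distinct $u$ and $v$ are adjacent when $\beta(u,v)=0$. Choose a bilinear map $f$ with $f(u,v)+f(v,u)=\beta(u,v)$, and make $G=U\times W$ into a group by
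$$(u,w)(v,w')=(u+v,\ w+w'+f(u,v)).$$
Commutators in $G$ are given by $\beta$. If $\Gamma(\beta)$ is connected of diameter at least $3$, then $\beta$ has trivial radical. In that case $G$ has class $2$, its centre is $W$, and $\Gamma(G)$ is connected with the same diameter as $\Gamma(\beta)$.

Our first lemma joins up the components of such a graph without creating short cuts.

\begin{lemma}\label{glue}
Let $\Sigma$ be the union of proper subspaces $U_1,\dots,U_s$ of $U$. Suppose that every component of $\Gamma(\beta)$ meets $\Sigma$, and that some vertex $v_0$ has distance at least $\ell\ge1$ from $\Sigma\setminus\{0\}$. Put $Y=\bigoplus_iU/U_i$. Then there is an alternating bilinear map $\beta^*$ on $U\oplus Y$, with values in $W\oplus Y$, such that $\Gamma(\beta^*)$ is connected of diameter greater than $\ell$.
\end{lemma}

\begin{proof}
Give each $U/U_i$ the structure of a field. For $v\in U$, let $R_v$ be the endomorphism of $Y$ which multiplies the $i$th summand by $v+U_i$. Then $R_v$ depends linearly on $v$, and it is invertible exactly when $v\notin\Sigma$. Define
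$$\beta^*((v,y),(v',y'))=(\beta(v,v'),\ R_vy'+R_{v'}y).$$
The non-zero elements of $Y$ form a clique. If $v\in\Sigma$, then $(v,y)$ is orthogonal to $(0,y')$ for any $y'\in\ker R_v$. If $v\notin\Sigma$, then the vectors orthogonal to $(v,y)$ are the $(v',R_v^{-1}R_{v'}y)$ with $\beta(v,v')=0$. Thus every path in $\Gamma(\beta)$ lifts as far as its first vertex in $\Sigma$, and $\Gamma(\beta^*)$ is connected. Conversely, a path from $(v_0,0)$ to $Y$ projects to a walk in $\Gamma(\beta)$ up to and including the first vertex whose projection lies in $\Sigma$. That vertex is not in $Y$, so the path has length greater than $\ell$.
\end{proof}

The map $\beta$ that we now construct works like a combination lock. A vector $x$ is carried round a pentagon, and each circuit moves it one step along a very long cycle of $1$-dimensional subspaces. It can leave by a corridor only if it passes $j-1$ linear tests, and just one of the subspaces does so.

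Let $\Delta$ be the graph formed by a pentagon $s_0,\dots,s_4$ and a path with nodes
$$(0,1),\dots,(0,6),\ (1,1),\dots,(1,6),\ \dots,\ (j-2,1),\dots,(j-2,6),$$
in this order, together with an edge from $s_0$ to $(0,1)$. The six nodes $(i,h)$ form \emph{block} $i$, the nodes $(i,3)$ are \emph{gates}, and $z=(j-2,6)$ is the last node. Let $I$ be the set of nodes, and let $U_0$ be the $\GF(2)$-space with basis $\{e_s\mid s\in I\}$. Following a standard way of attaching a group to a graph (compare \cite{C}), put
$$W_0=\textstyle\bigwedge^2U_0\big/\langle e_s\wedge e_t\mid st\text{ is an edge of }\Delta\rangle,$$
and let $\beta_0:U_0\times U_0\to W_0$ be the natural map. A \emph{line} is a $2$-dimensional subspace of $U_0$ on which $\beta_0$ vanishes. Its \emph{support} is the union of the supports of its vectors.

\begin{lemma}\label{lines}
The lines are the subspaces $\langle e_s,a\rangle$, where $a\ne0$ is supported on neighbours of $s$. A non-zero vector which is not a basis vector lies on at most one line.
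\end{lemma}

\begin{proof}
Let $a$ and $a'$ be independent. The coefficient of $e_s\wedge e_t$ in $a\wedge a'$ is non-zero exactly when the coordinate pairs $(a_s,a'_s)$ and $(a_t,a'_t)$ are distinct and non-zero. So the pairs $st$ with non-zero coefficient form a complete multipartite graph. As $\Delta$ has girth $5$, such a graph is contained in $\Delta$ only if it is a star. This gives the first statement. The support of a non-basis vector on $\langle e_s,a\rangle$ is an edge, a larger star with centre $s$, or a set of at least two neighbours of $s$. In each case it determines the line.
\end{proof}

A line is \emph{gated} if its support contains a gate, and a vector of $U_0$ is \emph{marked} if its support contains a node $(i,3)$ or $(i,4)$. Lemma~\ref{lines} has two consequences which we shall need. First, a line whose support contains $(i,3)$ or $(i,4)$ is supported inside block $i$. Second, every non-basis vector on a gated line is marked, for such a vector either involves the gate $(i,3)$ or equals $e_{(i,2)}+e_{(i,4)}$.

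Let $q=2^m>j2^{|I|}$, $\F=\GF(q)$ and $K=\GF(q^j)$. Fix a generator $\eta$ of $K^\times$ and a non-zero $\F$-linear map $\pi:K\to\F$. Put $\xi=\eta^q$, $\zeta=\eta^{q-1}$ and $N=(q^j-1)/(q-1)$. Since $N\equiv j\pmod{q-1}$ and $j$ is a power of $2$, the number $N$ is coprime to $q-1$. So multiplication by $\zeta$ permutes the $N$ one-dimensional $\F$-subspaces of $K$ in a single cycle. As $1,\xi,\dots,\xi^{j-2}$ are independent over $\F$, one of these subspaces is
$$K_0=\{x\in K\mid\pi(\xi^ix)=0\text{ for }0\le i\le j-2\}.$$

Define invertible $\F$-linear maps $M_s$ of $K$, for $s\in I$, by
$$M_{s_0}=M_{s_3}=M_{s_4}=1,\qquad M_{s_1}x=\xi x,\qquad M_{s_2}x=x^q,\qquad M_{(i,h)}x=\xi^ix.$$
For scalars $\gamma_s\in\F$ and $a=\sum a_se_s\in U_0$, put $L_a=\sum a_s\gamma_sM_s$. If $a\ne0$, then $\det L_a$ is a non-zero polynomial of degree $j$ in the $\gamma_s$. The product of these polynomials has degree less than $q$. So we may, and do, choose the $\gamma_s$ such that $L_a$ is invertible for every $a\ne0$. Let $\lambda(a)\in\GF(2)$ be the sum of the coordinates of $a$ at the gates. Now set $U=U_0\oplus K$ and $W=W_0\oplus K\oplus\F$, and define
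$$\beta((a,x),(a',y))=\big(\beta_0(a,a'),\ L_ay+L_{a'}x,\ \lambda(a)\pi(y)+\lambda(a')\pi(x)\big).$$

\begin{lemma}\label{nbrs}
Let $a\ne0$. The neighbours of $(a,x)$ in $\Gamma(\beta)$ are the vectors $(a',L_a^{-1}L_{a'}x)$, where $\langle a,a'\rangle$ is a line and either this line is not gated or $\pi(x)=0$. If the line is supported inside a block, then $L_a^{-1}L_{a'}$ is a non-zero scalar.
\end{lemma}

\begin{proof}
The last statement holds because $M_s$ is constant on each block. Suppose that $(a',y)$ is adjacent to $(a,x)$. The second coordinate of $\beta$ gives $y=L_a^{-1}L_{a'}x$. In particular $a'\notin\{0,a\}$, and then the first coordinate says that $\langle a,a'\rangle$ is a line. The third coordinate vanishes if this line is not gated. If it is gated, then $\lambda$ is non-zero on it, and the third coordinate is one of $\pi(x)$, $\pi(y)$ and $\pi(x+y)$. Here $y$ and $x+y=L_a^{-1}L_{a+a'}x$ are non-zero scalar multiples of $x$. So the third coordinate vanishes exactly when $\pi(x)=0$.
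\end{proof}

Thus a step from $(e_s,x)$ along an edge $st$ of $\Delta$ replaces $x$ by a non-zero scalar multiple of $M_s^{-1}M_tx$, and the step back undoes this. Up to scalars, one circuit $s_0,s_1,\dots,s_4,s_0$ of the pentagon applies $M_{s_2}^{-1}M_{s_1}^{-1}M_{s_2}M_{s_1}$, which is multiplication by $\zeta$. Passing from $s_0$ to block $i$ multiplies by $\xi^i$, again up to scalars.

It remains to choose $\Sigma$. Give the node $(i,h)$ the colour $h$ and the node $s_h$ the colour $7+h$. Let $\chi:U_0\to\GF(2)^{11}$ be the linear map which sends each $e_s$ to the basis vector indexed by the colour of $s$. The nodes in the support of a line have distinct colours. So, for a non-zero vector $a$ on a line, $\chi(a)\ne0$, and $a$ is marked exactly when $\chi(a)$ has a non-zero third or fourth coordinate. Let $\Sigma$ be the union of the following subspaces of $U$:
\begin{enumerate}
\item[(a)] $\langle a\rangle\oplus K$, for $a=e_z$ and for each non-zero $a\in U_0$ which lies on no line; and
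\item[(b)] $\{(a,x)\mid\chi(a)=f(\pi(x))\kappa\}$, for each $f$ in a fixed basis of $\Hom(\F,\GF(2))$ and each $\kappa\in\GF(2)^{11}$ with a non-zero third or fourth coordinate.
\end{enumerate}
Their codimensions add up to at most $|I|2^{|I|}+11\cdot2^{11}m$. What matters is that the coefficient of $m$ does not depend on $j$. For a non-zero vector $a$ which lies on a line,
\begin{equation}\label{sigma}
(a,x)\in\Sigma\quad\text{if and only if}\quad a=e_z,\ \text{ or $a$ is marked and }\pi(x)\ne0.
\end{equation}

\begin{lemma}\label{meets}
Every component of $\Gamma(\beta)$ meets $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that the component of $(a,x)$ misses $\Sigma$. By (a), the vector $a$ is non-zero and lies on a line. If $a$ is not a basis vector and its line is gated, then $a$ is marked, so $\pi(x)=0$ by \eqref{sigma}. By Lemma~\ref{nbrs} we may therefore assume that $a=e_s$ for some $s\in I$.

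If $s$ is on the path, we can step towards the pentagon. Indeed, the edge in that direction is gated only when $s$ is $(i,3)$ or $(i,4)$, and then $\pi(x)=0$ by \eqref{sigma}. So we may assume that $s=s_0$. The edges of the pentagon are not gated, and after a suitable number of circuits we have $x\in K_0$. From there we can pass every gate and reach a vertex $(e_z,y)$, which is in $\Sigma$. This is a contradiction.
\end{proof}

\begin{lemma}\label{long}
Let $x_0$ span $\zeta^{(N-1)/2}K_0$. Then $v_0=(e_{s_0},x_0)$ has distance at least $q^{j-1}$ from $\Sigma\setminus\{0\}$.
\end{lemma}

\begin{proof}
Consider a shortest path from $v_0$ to $\Sigma$. By Lemma~\ref{nbrs}, the first coordinate of each of its vertices is non-zero and lies on a line. If $a$ is not a basis vector, then Lemmas~\ref{lines} and \ref{nbrs} show that $(a,x)$ has either no neighbours or exactly two, which are adjacent. Hence every vertex of the path, except possibly the last, has the form $(e_s,x)$, and the nodes $s$ trace a walk in $\Delta$.

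Suppose that, at some stage, this walk is in block $i$ and has wound $n$ times round the pentagon, where $n\in\mathbb Z$. Then the second coordinate is a non-zero scalar multiple of $\xi^i\zeta^nx_0$. If the walk is at or beyond the gate $(i',3)$, then it has crossed the gated edge from $(i',2)$ to $(i',3)$ since it last left the pentagon, and so
\begin{equation}\label{test}
\pi(\xi^{i'}\zeta^nx_0)=0.
\end{equation}

Let the last step of the path be from $(e_s,x)$ to $(a,y)\in\Sigma$. Assume that $a$ is marked and $\pi(y)\ne0$. The line $\langle e_s,a\rangle$ is supported inside some block $i$, so $y$ is a scalar multiple of $x$ and $\pi(x)\ne0$. By Lemma~\ref{nbrs}, this line is not gated. Its support therefore contains $(i,4)$ but not $(i,3)$, and $s$ is one of $(i,4)$, $(i,5)$ and $(i,6)$. But now \eqref{test} gives $\pi(x)=0$, a contradiction.

Hence $a=e_z$ by \eqref{sigma}, and the walk ends at $z$. Then \eqref{test} holds for all $i'$, which means that $\zeta^nx_0\in K_0$. Thus $n\equiv-(N-1)/2\pmod N$, and the path has length at least $5|n|\ge N-1\ge q^{j-1}$.
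\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples}]
By Lemmas~\ref{meets} and \ref{long}, Lemma~\ref{glue} applies with $\ell=q^{j-1}$. The resulting map $\beta^*$ gives a $2$-group $G$ of class $2$ whose commuting graph is connected of diameter greater than $q^{j-1}$. We have $|G/Z(G)|=|U_0|\,q^j\,|Y|$ and $|Z(G)|=|W_0|\,q^{j+1}|Y|$, where
$$|Y|\le2^{|I|2^{|I|}}q^{11\cdot2^{11}}.$$
Since $|I|$, $|U_0|$ and $|W_0|$ depend only on $j$, we may take $b=11\cdot2^{11}+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
The upper bounds follow from Theorem~\ref{main}~(ii), as $p^k\le|Z(G)|$. For the lower bounds, fix $j$ and let $n$ be large. In Proposition~\ref{examples}, take $q$ to be the largest power of $2$ with $a_jq^{j+b}\le n$. This gives a group $G$ with $|Z(G)|\le n$ and $|G|\le n^2$ whose commuting graph is connected of diameter at least
$$q^{j-1}=n^{(j-1)/(j+b)-o(1)}.$$
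Since $(j-1)/(j+b)$ tends to $1$ as $j\to\infty$, both parts follow.
\end{proof}

\end{document}
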